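\documentclass[12pt,reqno]{amsart}

\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\cs}{\ensuremath{C^{*}}}
\newcommand\C{\mathbf{C}}
\newcommand\T{\mathbf{T}}
\newcommand\Z{\mathbf{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\K{\mathcal{K}}
\newcommand\E{\mathcal{E}}
\newcommand\B{\mathcal{B}}
\newcommand\M{\mathcal{M}}
\newcommand\go{G^{(0)}}
\newcommand\vt{\mathbin{\overline{\otimes}}}
\newcommand\set[1]{\{\,#1\,\}}
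\newcommand\norm[1]{\|#1\|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We show that the unital full free product of two unital \cs-algebras, each of dimension at least two, has a Cartan subalgebra if and only if both are $\C^2$. We assume neither separability nor the existence of traces, and the obstruction persists in every nonzero hereditary subalgebra of the stabilization. In particular, the infinite dihedral group is the only nontrivial free product of groups whose full \cs-algebra has a Cartan subalgebra. Outside the exceptional case, we prove that every regular nuclear subalgebra of the free product maps injectively into the tensor product of the two factors. It follows that the full \cs-algebra of a non-abelian free group has no nonzero regular nuclear subalgebra other than the scalars.
\end{abstract}

\title[Cartan subalgebras and full free products]{Absence of Cartan subalgebras in full free product \cs-algebras}
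\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

By the work of Kumjian \cite{Kum} and Renault \cite{Ren}, a \cs-algebra has a Cartan subalgebra exactly when it is the reduced \cs-algebra of a twist over an effective \'etale groupoid. Whether a given algebra has such a description can be hard to read off from its definition. It was shown in \cite{DGNRW} that non-effective groupoids, and even groups, can give rise to algebras with Cartan subalgebras. Duwenig, Williams and Zimmerman \cite{DWZ} then determined which open normal subgroupoids produce them. As they point out, already the \cs-algebra of the symmetric group on three letters has a Cartan subalgebra that comes from no subgroup. Classification theory provides many more that are invisible in the original presentation \cite{Li,ES}. A proof of non-existence therefore has to deal with subalgebras that bear no relation to the given generators.

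Few methods for doing so are available. Homogeneous \cs-algebras can be treated by bundle theory \cite[\S2]{LR}, and $\B(\ell^2)$ is excluded by a sparsity argument \cite{BGP}. For von Neumann algebras the situation is much better. Voiculescu \cite{Voi96} proved that the free group factors have no Cartan subalgebras, and this was extended to general free products by Ioana \cite{Ioa} and by Boutonnet, Houdayer and Raum \cite{BHR}. Li and Renault \cite[\S4]{LR} transferred results of this kind to reduced group \cs-algebras, including $\cs_r(\F_n)$, by means of the canonical trace. This does not settle the matter for the full algebra $\cs(\F_n)$, because having a Cartan subalgebra does not pass to quotients (see Example~\ref{ex:retract}). A general full free product need not have any traces at all.

In this paper, we solve the existence problem for all full free products. Our main result (Theorem~\ref{thm:main}) yields the following.

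\begin{thmx}\label{thmA}
Let $A_1$ and $A_2$ be unital \cs-algebras of dimension at least two, and let $A=A_1*A_2$ be their unital full free product. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $A$ has a Cartan subalgebra.
\item Some nonzero hereditary subalgebra of $\K\otimes A$ has a Cartan subalgebra.
\item $A_1\cong A_2\cong\C^2$.
\end{enumerate}
\end{thmx}

Thus $\cs(\F_n)$ for $n\geq2$, $\cs(\operatorname{PSL}_2(\Z))$ and $\mathcal{O}_2*\mathcal{O}_2$ have no Cartan subalgebras, and neither do their nonzero ideals, corners or stabilizations. When the factors are residually finite-dimensional, we obtain a stronger conclusion which also covers non-effective groupoids.

\begin{thmx}\label{thmB}
Let $A_1$ and $A_2$ be unital residually finite-dimensional \cs-algebras with $\dim A_1\geq3$ and $\dim A_2\geq2$. Then every regular nuclear subalgebra of $A_1*A_2$ is finite-dimensional. For $n\geq2$, the only nonzero regular nuclear subalgebra of $\cs(\F_n)$ is $\C1$.
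\end{thmx}

Here is the idea of the proof. A Cartan subalgebra $D$ of $A$ must contain a nonzero positive element $f$ in the kernel of the canonical map $A\to A_1\otimes A_2$. Start with commuting representations of $A_1$ and $A_2$, and conjugate the second by a finite-rank perturbation of the identity. This gives representations in which $f$ is compact, and we can find two of them in which $f$ has different nonzero norms. We form their direct sum with \emph{irrational} relative multiplicity, using a projection in a free group factor. Then $f$ has two spectral projections whose traces are finite and incommensurable. A small perturbation preserves these traces and makes the relevant part of the representation generate a non-amenable factor. The weak closure of $D$ is regular in this factor. It cannot be diffuse, by the strong solidity theorems of \cite{OP,BHV}. Nor can it have a minimal projection, since all of its finite projections would then have commensurable traces.

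Two ingredients have close precedents. The use of free group factors as an obstruction in the \cs-setting comes from \cite{LR}. Perturbing a representation of a free product by conjugating one factor is the method by which Dykema and Torres-Ayala \cite{DT} proved primitivity in the residually finite-dimensional case.

Section~\ref{sec:prelim} contains the obstruction and Section~\ref{sec:main} constructs the representations. In Section~\ref{sec:applications} we deduce Theorems~\ref{thmA} and~\ref{thmB} and discuss examples. Section~\ref{sec:Qs} lists some problems that our method leaves open.

\section*{Notation and Conventions}

Subalgebras of \cs-algebras are \cs-subalgebras, and ideals are closed and two-sided. We do not assume separability. We write $\otimes$ for the minimal tensor product and $\K$ for the compact operators on $\ell^2$. The free product $A_1*A_2$ is always full and amalgamated over the unit, so that its unital representations are the pairs of unital representations of $A_1$ and $A_2$ on a common space. Groupoids are locally compact and Hausdorff.

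Throughout, $M=L(\F_2)$ is the free group factor, $\tau$ is its tracial state, and $\lambda_1,\lambda_2$ are its canonical generators. For a Hilbert space $H$, we write $\Tr$ for the trace on $\B(H)\vt M$ obtained from $\tau$ and the usual trace on $\B(H)$. A weakly closed $*$-subalgebra of a von Neumann algebra need not contain the ambient unit. For von Neumann algebras, \emph{amenable} means injective. A factor is amenable if and only if one, or equivalently each, of its nonzero corners is.

\section{Regular Subalgebras and Free Group Factors}
\label{sec:prelim}

\begin{definition}[{\cite{Kum,Ren}}]
Let $B$ be a subalgebra of a \cs-algebra $C$. An element $n\in C$ is a \emph{normalizer} of $B$ if $nBn^*\subset B$ and $n^*Bn\subset B$. We call $B$ \emph{regular} if its normalizers generate $C$. A \emph{Cartan subalgebra} is a regular maximal abelian subalgebra that contains an approximate identity for $C$ and is the range of a faithful conditional expectation.
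\end{definition}

The normalizers are closed under products and adjoints, so those of a regular subalgebra span a dense subspace. The image of a regular subalgebra under a surjective $*$-homomorphism is regular.

Every Cartan pair has the form $C_0(\go)\subset\cs_r(G;\E)$ for a twist $\E$ over an effective \'etale groupoid $G$, and every such pair is Cartan. See \cite{Ren}, and \cite[Theorem~1.2]{Raad} or \cite[Corollary~7.6]{KM} for the non-separable case. Beyond regularity and commutativity, we need just one standard property of these pairs.

\begin{lemma}\label{lem:detect}
If $D$ is a Cartan subalgebra of $C$ and $I$ is a nonzero ideal of $C$, then $D\cap I\neq0$.
\end{lemma}

\begin{proof}
Write $C=\cs_r(G;\E)$ and $D=C_0(\go)$ as above, and let $\Phi$ be the expectation. Choose $a\in I$ with $\norm{\Phi(a)}=1$ and $g\in C_c(G;\E)$ with $\norm{a-g}<1/4$. Then $g-\Phi(g)$ is supported over a compact set $K\subset G\setminus\go$. Since $G$ is effective and $K$ is covered by finitely many compact subsets of open bisections disjoint from $\go$, the closed set
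\[
\set{s(\gamma):\gamma\in K,\ r(\gamma)=s(\gamma)}
\]
is nowhere dense. Pick a unit $x$ outside it with $|\Phi(g)(x)|>1/2$. By compactness, $x$ has an open neighborhood $W$ such that no element of $K$ has both range and source in $W$. Take $d\in C_c(W)$ with $0\leq d\leq1$ and $d(x)=1$. Then $dgd=d\Phi(g)d$ lies in $D$, has norm greater than $1/2$, and is within $1/4$ of $dad\in I$. So the quotient map $C\to C/I$ is not isometric on $D$, and hence not injective on $D$.
\end{proof}

The deepest result that we use is the strong solidity theorem of Ozawa and Popa, in the form due to Boutonnet, Houdayer and Vaes that allows non-unitary normalizers.

\begin{thm}[{\cite{OP}, \cite[\S3]{BHV}}]\label{thm:solid}
Let $n\geq2$ and let $Q\subset L(\F_n)$ be a unital, diffuse, amenable von Neumann subalgebra. Then
\[
\set{x\in L(\F_n): xQx^*\subset Q\text{ and }x^*Qx\subset Q}
\]
generates an amenable von Neumann algebra.
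\end{thm}

We turn this into an arithmetic restriction on spectral projections.

\begin{prop}\label{prop:rational}
Let $B$ be a regular nuclear subalgebra of a \cs-algebra $C$. Let $\pi\colon C\to\B(H)\vt M$ be a $*$-homomorphism such that the weak closure $N$ of $\pi(C)$ is a non-amenable factor. If $e_1$ and $e_2$ are nonzero projections of finite trace in the weak closure $Q$ of $\pi(B)$, then $\Tr(e_1)/\Tr(e_2)$ is rational.
\end{prop}

\begin{proof}
Since $B$ is nuclear, $Q$ is amenable \cite[\S9.3]{BO}. Let $\mathcal{S}$ be the image under $\pi$ of the set of normalizers of $B$. This is a self-adjoint set of normalizers of $Q$ with weakly dense span in $N$. Because $N$ is a factor, every nonzero projection $y\in N$ satisfies
\begin{equation}\label{eq:central}
ny=yny\ \text{ for all }n\in\mathcal{S}\quad\Longrightarrow\quad y=1_N.
\end{equation}
If $y$ is the unit of $Q$, then $nyn^*\in Q$ gives $(1-y)ny=0$. Hence $1_N\in Q$, and $n^*n\in Q$ for all $n\in\mathcal{S}$.

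Suppose that $Q$ is diffuse. Then for some integer $k\geq1$ there is a projection $e\leq e_1$ in $Q$ with $\Tr(e)=1/k$. By Voiculescu's compression formula \cite{Voi90},
\[
e\bigl(\B(H)\vt M\bigr)e\cong L(\F_2)^{1/k}\cong L(\F_{k^2+1}).
\]
The subalgebra $eQe$ is diffuse and amenable. It is normalized by $e\mathcal{S}e$, whose span is weakly dense in $eNe$. By Theorem~\ref{thm:solid}, $eNe$ lies in a finite amenable von Neumann algebra. It is therefore amenable, contrary to our assumption on $N$.

So $Q$ has a minimal projection. Let $c\in(0,\infty]$ be its trace, and let $\mathcal{P}$ be the set of all minimal projections of $Q$ with trace $c$. Take $r\in\mathcal{P}$ and $n\in\mathcal{S}$ with $nr\neq0$. Since $rn^*nr\in rQr=\C r$, the element $nr$ is a scalar multiple of a partial isometry $v$ with $v^*v=r$. We have $vv^*\in Q$ and $v^*Qv\subset rQr=\C r$. Thus $vv^*$ is a minimal projection of $Q$, and it has trace $c$. It follows that the supremum $y$ of $\mathcal{P}$ satisfies $ny=yny$ for all $n\in\mathcal{S}$. By \eqref{eq:central}, $y=1_N$.

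Now let $e\in Q$ be any nonzero projection. Then $er\neq0$ for some $r\in\mathcal{P}$. The range projection of $er$ is equivalent to $r$ in $Q$, so it is an element of $\mathcal{P}$ lying under $e$. By Zorn's lemma, $e$ is an orthogonal sum of elements of $\mathcal{P}$. In particular, $c$ is finite and $\Tr(e_1)$ and $\Tr(e_2)$ are positive integer multiples of $c$.
\end{proof}

To apply Proposition~\ref{prop:rational}, we need a way of recognizing non-amenable factors that is stable under small perturbations in norm.

\begin{definition}
Let $\M$ be a $\mathrm{II}_1$ factor with tracial state $\tau_{\M}$. A finite set $T\subset\M$ is a \emph{gap set} if there is a $\gamma>0$ such that
\[
\gamma\,\norm{y-\tau_{\M}(y)1}_2\leq\max_{t\in T}\norm{ty-yt}_2\quad\text{for all }y\in\M.
\]
\end{definition}

\begin{lemma}\label{lem:gap}
Let $V$ be a nonzero finite-dimensional Hilbert space and let $\M=\B(V)\otimes M$.
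\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:gap-exists} The subalgebra $\B(V)\otimes\cs(\lambda_1,\lambda_2)$ contains a gap set.
\item\label{it:gap-open} Every sufficiently small norm perturbation of a gap set is a gap set.
\item\label{it:gap-factor} A unital von Neumann subalgebra of $\M$ that contains a gap set is a non-amenable $\mathrm{II}_1$ factor.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:gap-exists} The set $\{\lambda_1,\lambda_2\}$ is a gap set in $M$, by the classical estimate of Murray and von Neumann \cite[\S6.2]{MvN}. Let $\Lambda$ be a finite group of unitaries spanning $\B(V)$, and put $T=(\Lambda\otimes1)\cup\{1\otimes\lambda_1,1\otimes\lambda_2\}$. Suppose that $\norm{[t,y]}_2\leq\varepsilon$ for all $t\in T$. The average $y_0$ of the conjugates of $y$ by $\Lambda\otimes1$ lies in $1\otimes M$, and it satisfies $\norm{y-y_0}_2\leq\varepsilon$ and $\norm{[1\otimes\lambda_j,y_0]}_2\leq\varepsilon$. Hence $T$ is a gap set.

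\ref{it:gap-open} This follows from $\norm{[t-t',y]}_2\leq2\norm{t-t'}\,\norm{y-\tau_{\M}(y)1}_2$.

\ref{it:gap-factor} Such a subalgebra has trivial relative commutant in $\M$, so it is an infinite-dimensional factor. The defining inequality shows that it does not have property~$\Gamma$. It is therefore not hyperfinite, and so not amenable by Connes' theorem \cite{Con}.
\end{proof}

\section{The Main Theorem}
\label{sec:main}

\begin{thm}\label{thm:main}
Suppose $A_1$ and $A_2$ are unital \cs-algebras with $\dim A_1\geq3$ and $\dim A_2\geq2$. Let $A=A_1*A_2$, and let $J$ be the kernel of the canonical surjection $A\to A_1\otimes A_2$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:prime} The algebra $A$ is prime, and $J\neq0$.
\item\label{it:regular} If $C$ is a hereditary subalgebra of $\K\otimes A$ and $B$ is a regular nuclear subalgebra of $C$, then $B\cap(\K\otimes J)=0$.
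\item\label{it:nocartan} No nonzero hereditary subalgebra of $\K\otimes A$ has a Cartan subalgebra.
\end{enumerate}
\end{thm}

\begin{remark}
Since $A$ is a corner of $\K\otimes A$, Part~\ref{it:regular} says in particular that $A\to A_1\otimes A_2$ is injective on every regular nuclear subalgebra of $A$. Such subalgebras need not be trivial. If $A_1=M_2(\C)$, then $A$ is the tensor product of $A_1$ with its relative commutant, so both $A_1$ and its diagonal are regular in $A$.
\end{remark}

\begin{remark}
For separable residually finite-dimensional factors, the primeness in Part~\ref{it:prime} is the main result of \cite{DT}.
\end{remark}

\subsection*{Standing Assumptions}
Until the end of this section, $A_1$, $A_2$, $A$ and $J$ are as in Theorem~\ref{thm:main}.

\subsection{Perturbing finite-dimensional algebras}

Our first lemma describes what two finite-dimensional algebras generate after one of them has been rotated slightly. Orthogonality refers to the inner product given by the trace.

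\begin{lemma}\label{lem:first-order}
Let $\M$ be a von Neumann algebra with a faithful tracial state. Let $F_1,F_2\subset\M$ be unital subalgebras which together generate a finite-dimensional algebra $F$. Suppose $h=h^*\in\M$ is orthogonal to both $F_1'\cap\M$ and $F_2'\cap\M$. For real $\delta$, put
\[
C_\delta=\cs\bigl(F_1,\ e^{i\delta h}F_2e^{-i\delta h}\bigr).
\]
Then $\lim_{\delta\to0,\,\delta\neq0}\dist(x,C_\delta)=0$ for every $x\in\cs(F,h)$, where the distance is taken in operator norm.
\end{lemma}

\begin{proof}
The set of all $x\in\M$ with the stated property is a \cs-algebra containing $F_1$ and $F_2$. We must show that it contains $h$.

Let $\mathcal{A}$ be the algebraic unital free product of $F_1$ and $F_2$. Let $\theta_\delta\colon\mathcal{A}\to C_\delta$ be the homomorphism with $\theta_\delta(a)=a$ for $a\in F_1$ and $\theta_\delta(b)=e^{i\delta h}be^{-i\delta h}$ for $b\in F_2$. For each $x\in\mathcal{A}$ we have an expansion in norm
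\[
\theta_\delta(x)=\theta_0(x)+\delta\,\partial(x)+O(\delta^2).
\]
Here $\partial$ is linear, and
\[
\partial(xy)=\partial(x)\theta_0(y)+\theta_0(x)\partial(y),\qquad
\partial(a)=0,\qquad \partial(b)=[ih,b].
\]
Thus $\partial$ takes values in the finite-dimensional $F$-bimodule $X=\operatorname{span}FhF$, and $Y=\partial(\ker\theta_0)$ is a sub-bimodule of $X$. As $F$ is self-adjoint, the orthogonal projection $R\colon X\to X\ominus Y$ is a bimodule map.

The map $R\circ\partial$ vanishes on $\ker\theta_0$, so it induces a derivation $F\to X\ominus Y$. Every derivation from a finite-dimensional \cs-algebra into a bimodule is inner. Hence there is a $k\in X\ominus Y$ with $R(\partial(x))=[k,\theta_0(x)]$ for all $x\in\mathcal{A}$. Taking $x\in F_1$ shows that $k$ commutes with $F_1$. Taking $x\in F_2$ shows that $iR(h)-k$ commutes with $F_2$. So $R(h)$ lies in $(F_1'\cap\M)+(F_2'\cap\M)$, and
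\[
\norm{R(h)}_2^2=\langle R(h),h\rangle=0.
\]
Therefore $h=\partial(x)$ for some $x\in\ker\theta_0$, and the elements $\delta^{-1}\theta_\delta(x)\in C_\delta$ converge to $h$.
\end{proof}

To find suitable elements $h$, we need the two commutants to be small. Let $V$ be a Hilbert space of finite dimension $n$, and let $F\subset\B(V)$ be a unital subalgebra. Write $V=\bigoplus_\alpha\C^{d_\alpha}\otimes\C^{m_\alpha}$ with $F=\bigoplus_\alpha M_{d_\alpha}(\C)\otimes1$, and define
\[
\kappa(F)=\max_\alpha\frac{m_\alpha}{n\,d_\alpha}.
\]
This number is unchanged when $F$ is conjugated by a unitary.

\begin{lemma}\label{lem:count}
We have $\dim F'\leq\kappa(F)n^2$. If $z\in F'$ is a projection of rank $k$, then $\dim zF'(1-z)\leq\kappa(F)\,k(n-k)$.
\end{lemma}

\begin{proof}
The numbers $\omega_\alpha=d_\alpha m_\alpha/n$ sum to $1$, and $m_\alpha^2\leq\kappa(F)n^2\omega_\alpha$. Summing over $\alpha$ gives the first inequality. Let $t_\alpha m_\alpha$ be the rank of the component of $z$ in $M_{m_\alpha}(\C)$. Then $\sum_\alpha\omega_\alpha t_\alpha=k/n$, and concavity of $t(1-t)$ gives
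\[
\dim zF'(1-z)=\sum_\alpha m_\alpha^2\,t_\alpha(1-t_\alpha)
\leq\kappa(F)n^2\,\frac kn\Bigl(1-\frac kn\Bigr).\qedhere
\]
\end{proof}

Given unital subalgebras $F_1,F_2\subset\B(V)$ and a unitary $u\in U(V)$, let $\phi_u$ be the representation of $F_1*F_2$ on $V$ with $\phi_u(a)=a$ on $F_1$ and $\phi_u(b)=ubu^*$ on $F_2$. The next lemma is a variant of the perturbation results of \cite{DT}.

\begin{lemma}\label{lem:irreducible}
Suppose $\kappa(F_1)+\kappa(F_2)<1$. Then the pairs $(u_1,u_2)$ for which $\phi_{u_1}$ and $\phi_{u_2}$ are irreducible and inequivalent are dense in $U(V)\times U(V)$.
\end{lemma}

\begin{proof}
Let $O\subset U(V)$ be open and nonempty. Choose $u\in O$ such that $F=\cs(F_1,uF_2u^*)$ has the largest possible dimension. We claim that $F=\B(V)$.

If not, $F'$ contains a projection $z\neq0,1$. By Lemma~\ref{lem:count},
\[
zF_1'(1-z)+z\,uF_2'u^*\,(1-z)
\]
is a proper subspace of $z\B(V)(1-z)$. Take a nonzero $y\in z\B(V)(1-z)$ orthogonal to it. Then $h=y+y^*$ is orthogonal to $F_1'$ and to $uF_2'u^*$. Moreover $h\notin F$, since $h$ does not commute with $z$. Apply Lemma~\ref{lem:first-order} to $F_1$ and $uF_2u^*$. Because linear independence is an open condition, we get $\dim C_\delta>\dim F$ for small $\delta\neq0$. But $e^{i\delta h}u\in O$ for small $\delta$, which contradicts the choice of $u$.

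So $\phi_u$ is irreducible for a dense set of $u$. Next, $\phi_{u_2}$ is equivalent to $\phi_{u_1}$ exactly when $u_2\in U(F_1')\,u_1\,U(F_2')$. This set is the image under a smooth map of a compact manifold of dimension $\dim F_1'+\dim F_2'<n^2$. It is therefore closed and nowhere dense in $U(V)$, and the lemma follows.
\end{proof}

We can now join two representations that occur with arbitrary real weights.

\begin{prop}\label{prop:join}
Suppose $\kappa(F_1)+\kappa(F_2)\leq5/6$ and $n=\dim V\geq5$. Let $u_1,u_2\in U(V)$, let $p\in M$ be a projection, and put
\[
w_0=u_1\otimes p+u_2\otimes(1-p).
\]
Then there are unitaries $w\in\B(V)\otimes M$, arbitrarily close to $w_0$ in norm, such that $\cs\bigl(F_1\otimes1,\ w(F_2\otimes1)w^*\bigr)$ contains a gap set for $\B(V)\otimes M$.
\end{prop}

\begin{proof}
Write $p_1=p$ and $p_2=1-p$. By Lemma~\ref{lem:irreducible}, we may assume that $\phi_{u_1}$ and $\phi_{u_2}$ are irreducible and inequivalent. Then $F_1\otimes1$ and $w_0(F_2\otimes1)w_0^*$ generate the finite-dimensional algebra
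\[
F=\B(V)\otimes p_1+\B(V)\otimes p_2.
\]
For $k,l\in\{1,2\}$, let $Z_{kl}$ be the orthogonal complement of $F_1'+u_kF_2'u_l^*$ in $\B(V)$. Then $Z_{kl}^*=Z_{lk}$, and $\dim Z_{kl}\geq n^2/6>4$ by Lemma~\ref{lem:count}. So we can choose, for each pair $(k,l)$, linearly independent elements $h^1_{kl},\dots,h^4_{kl}$ of $Z_{kl}$ in such a way that $(h^j_{kl})^*=h^j_{lk}$. Let $x_1,\dots,x_4\in M$ be the real and imaginary parts of $\lambda_1$ and $\lambda_2$, and define the self-adjoint element
\[
h=\sum_{k,l=1}^2\sum_{j=1}^4h^j_{kl}\otimes p_kx_jp_l.
\]

The relative commutant of $F_1\otimes1$ is $F_1'\otimes M$, which is orthogonal to $h$. The relative commutant of $w_0(F_2\otimes1)w_0^*$ is spanned by the elements
\[
w_0(b\otimes y)w_0^*=\sum_{k,l}u_kbu_l^*\otimes p_kyp_l\qquad(b\in F_2',\ y\in M).
\]
These too are orthogonal to $h$, because the four subspaces $p_kMp_l$ are mutually orthogonal. Hence Lemma~\ref{lem:first-order} applies.

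The algebra $\cs(F,h)$ contains $\B(V)\otimes1$, so it equals $\B(V)\otimes C$ for some subalgebra $C$ of $M$. It also contains each $(1\otimes p_k)h(1\otimes p_l)$. By linear independence, $C$ contains every $p_kx_jp_l$, and hence $\lambda_1$ and $\lambda_2$. So $\cs(F,h)$ contains a gap set by Lemma~\ref{lem:gap}\ref{it:gap-exists}. By Lemmas~\ref{lem:first-order} and~\ref{lem:gap}\ref{it:gap-open}, we may take $w=e^{i\delta h}w_0$ for any sufficiently small $\delta\neq0$.
\end{proof}

\subsection{A faithful family of representations}

The algebras $A_i$ need not have finite-dimensional representations or nontrivial projections. We find the finite-dimensional algebras that we need inside their weak closures.

For $i=1,2$, let $A_i$ act on $H_i=\bigoplus_sH_{i,s}$ by the direct sum of one irreducible representation from each equivalence class. This representation is faithful, and its weak closure is $R_i=\prod_s\B(H_{i,s})$. Put
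\[
H=H_1\otimes H_2\otimes\ell^2,
\]
and regard $A_i$ and $R_i$ as acting on the $i$th leg of $H$. For $u\in U(H)$, let $\sigma_u\colon A\to\B(H)$ be given by
\[
\sigma_u(a)=a\quad(a\in A_1),\qquad\sigma_u(b)=ubu^*\quad(b\in A_2).
\]
The kernel of $\sigma_1$ is $J$.

\begin{definition}
For $i=1,2$, let $L_i=\bigoplus_sL_{i,s}$ be a finite-dimensional subspace of $H_i$ with $L_{i,s}\subset H_{i,s}$, and let $E_i=\bigoplus_s\B(L_{i,s})\subset R_i$. We call
\[
V=L_1\otimes L_2\otimes\C^m\subset H
\]
a \emph{box} if $\dim E_1\geq3$, $\dim E_2\geq2$ and $\dim V\geq5$. We write $P_V$ for the projection onto $V$. We view $U(V)$ as a subgroup of $U(H)$ by letting it act trivially on $V^\perp$.
\end{definition}

By our assumptions on $\dim A_i$, the boxes form an upward directed family whose union is dense in $H$. A box $V$ reduces $E_1$ and $E_2$, and $F_i=E_i|_V$ is a unital subalgebra of $\B(V)$. Each irreducible representation of $F_i$ occurs in $V$ with multiplicity $\dim V/\dim L_i$. So if $d_i$ is the least dimension of a nonzero $L_{i,s}$, then $\kappa(F_i)=(d_i\dim L_i)^{-1}$. We have $\dim L_2\geq2$, and either $\dim L_1\geq3$ or $\dim L_1=d_1=2$. Hence
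\begin{equation}\label{eq:kappa}
\kappa(F_1)+\kappa(F_2)\leq\frac13+\frac12=\frac56.
\end{equation}

\begin{lemma}\label{lem:faithful}
Let $\mathcal{U}$ be the union of the groups $U(V)$ over all boxes $V$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:compact} For $u\in\mathcal{U}$, the algebra $\sigma_u(J)$ consists of compact operators.
\item\label{it:faithful} The representation $\bigoplus_{u\in\mathcal{U}}\sigma_u$ of $A$ is faithful.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{it:compact} Since $u-1$ has finite rank, $\sigma_u$ and $\sigma_1$ agree modulo the compact operators.

\ref{it:faithful} The group $\mathcal{U}$ is strongly dense in $U(H)$, and $u\mapsto\sigma_u(x)$ is strongly continuous on $U(H)$. So it suffices to prove that
\[
\sup_{u\in U(H)}\norm{\sigma_u(x)}\geq\norm x
\]
for $x$ in the algebraic free product. Choose separable unital subalgebras $A_i^0\subset A_i$ containing the letters that occur in $x$. In a faithful unital representation of $A$, choose a separable subspace $L$ that reduces $A_1^0$ and $A_2^0$ and satisfies $\norm{x|_L}=\norm x$. Also choose separable subspaces $H_i^0\subset H_i$ that reduce $A_i^0$ and on which $A_i^0$ acts faithfully, and put $H^0=H_1^0\otimes H_2^0\otimes\ell^2$.

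The representation of $A_i^0$ on $H^0$ is unital and faithful, and its range contains no nonzero compact operator. By Voiculescu's theorem \cite{Voi76}, it absorbs every unital representation of $A_i^0$ on a separable space, up to approximate unitary equivalence. Thus there are unitaries $U_{i,k}\colon H^0\oplus L\to H^0$ with
\[
\lim_{k\to\infty}\bigl\|U_{i,k}^*(a|_{H^0})U_{i,k}-a|_{H^0}\oplus a|_L\bigr\|=0\qquad(a\in A_i^0).
\]
Let $u_k$ be $U_{1,k}U_{2,k}^*$ on $H^0$ and the identity on its complement. Then
\[
U_{1,k}^*\bigl(\sigma_{u_k}(x)|_{H^0}\bigr)U_{1,k}\longrightarrow\sigma_1(x)|_{H^0}\oplus x|_L
\]
in norm, which gives the required inequality.
\end{proof}

We now allow the perturbation to have coefficients in $M$. For a unitary $w\in\B(H)\vt M$, define $\pi_w\colon A\to\B(H)\vt M$ by
\[
\pi_w(a)=a\otimes1\quad(a\in A_1),\qquad\pi_w(b)=w(b\otimes1)w^*\quad(b\in A_2).
\]
For each $x\in A$, the map $w\mapsto\pi_w(x)$ is norm continuous. As before, unitaries of $\B(V)\otimes M$ are extended by the identity.

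\begin{prop}\label{prop:factor}
Let $V$ be a box, let $u_1,u_2\in U(V)$, and let $p\in M$ be a projection. There are unitaries $w\in\B(V)\otimes M$, arbitrarily close in norm to $u_1\otimes p+u_2\otimes(1-p)$, for which the weak closure of $\pi_w(J)$ is a non-amenable factor containing $P_V\otimes1$.
\end{prop}

\begin{proof}
By \eqref{eq:kappa}, we can choose $w$ as in Proposition~\ref{prop:join}. Put $P=P_V\otimes1$ and $N=\pi_w(A)''$. Then $N$ contains $R_1\otimes1$ and $w(R_2\otimes1)w^*$. Let $N_0\subset N$ be the weakly closed $*$-algebra generated by $E_1\otimes1$ and $w(E_2\otimes1)w^*$.

The projection $P$ commutes with $N_0$. The algebra $N_0P\subset\B(V)\otimes M$ contains a gap set, so it is a $\mathrm{II}_1$ factor. On the other hand, $w(1-P)=1-P$. Hence $N_0(1-P)$ is generated by two commuting finite-dimensional algebras and is finite-dimensional. The kernel of $N_0\to N_0(1-P)$ is therefore nonzero. It is a weakly closed ideal of the factor $N_0P$, so it is all of $N_0P$. We conclude that $P\in N$ and
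\[
N_0P\subset PNP\subset\B(V)\otimes M.
\]
By Lemma~\ref{lem:gap}\ref{it:gap-factor}, $PNP$ is a non-amenable factor. Hence so is $Nz$, where $z$ is the central support of $P$ in $N$.

Since $1-z\leq1-P$, we have $w(1-z)=(1-z)w=1-z$. It follows that $1-z$ commutes with $\sigma_1(A)\otimes1$ and that
\[
\pi_w(x)(1-z)=(\sigma_1(x)\otimes1)(1-z)\qquad(x\in A).
\]
So $\pi_w(J)(1-z)=0$, and the weak closure of $\pi_w(J)$ is an ideal of $Nz$. If it were zero, then $\pi_w(A_1)$ would commute with $\pi_w(A_2)$, and $N_0$ would be finite-dimensional. So this ideal is $Nz$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\ref{it:prime} Let $x,y\in A$ be nonzero. We show that $xJy\neq0$. By Lemma~\ref{lem:faithful}\ref{it:faithful}, there are a box $V_0=L_1\otimes L_2\otimes\C^m$ and $u',u''\in U(V_0)$ such that $\sigma_{u'}(x)P_{V_0}$ and $\sigma_{u''}(y)P_{V_0}$ are nonzero. Let $V=L_1\otimes L_2\otimes\C^{2m}\cong V_0\oplus V_0$ and $u=u'\oplus u''\in U(V)$. Then $\sigma_u(x)P_V$ and $\sigma_u(y)P_V$ are both nonzero.

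Apply Proposition~\ref{prop:factor} with $u_1=u_2=u$, and let $z\geq P_V\otimes1$ be the unit of the weak closure of $\pi_w(J)$. If $w$ is close enough to $u\otimes1$, then $\pi_w(x)z$ and $\pi_w(y)z$ are nonzero elements of this factor. Hence $\pi_w(xJy)\neq0$.

\ref{it:regular} We keep the symbols $\sigma_u$ and $\pi_w$ for the tensor products of these maps with the identity representation of $\K$. Suppose that $f$ is a nonzero positive element of $B\cap(\K\otimes J)$.

By Lemma~\ref{lem:faithful}, there is a box $V$ such that the continuous function $u\mapsto\norm{\sigma_u(f)}$ is not identically zero on $U(V)$. It vanishes at $u=1$, and $U(V)$ is connected. So there are $u_1,u_2\in U(V)$ and real numbers $s_1,s_2$ with
\[
0<s_1<\norm{\sigma_{u_1}(f)}<s_2<\norm{\sigma_{u_2}(f)}.
\]
The operators $\sigma_{u_1}(f)$ and $\sigma_{u_2}(f)$ are compact, so we may assume that $s_1$ and $s_2$ lie outside both spectra.

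Choose a projection $p\in M$ whose trace $t=\tau(p)$ is irrational, and let $w_0=u_1\otimes p+u_2\otimes(1-p)$. Then
\[
\pi_{w_0}(f)=\sigma_{u_1}(f)\otimes p+\sigma_{u_2}(f)\otimes(1-p).
\]
Write $e_k(w)$ for the spectral projection of $\pi_w(f)$ corresponding to $(s_k,\infty)$. Counting eigenvalues, we find positive integers $a,b,c$ such that
\[
\Tr(e_1(w_0))=at+b(1-t)\quad\text{and}\quad\Tr(e_2(w_0))=c(1-t).
\]
As $s_k$ is not in the spectrum of $\pi_{w_0}(f)$, we have $\norm{e_k(w)-e_k(w_0)}<1$ for all $w$ close enough to $w_0$. Projections at distance less than $1$ are unitarily equivalent. So for all such $w$, the projections $e_k(w)$ have finite nonzero trace, and
\begin{equation}\label{eq:irrational}
\frac{\Tr(e_1(w))}{\Tr(e_2(w))}=\frac bc+\frac ac\cdot\frac{t}{1-t}\quad\text{is irrational.}
\end{equation}

Choose such a $w$ that also satisfies the conclusion of Proposition~\ref{prop:factor}. The weak closure $\widetilde N$ of $\pi_w(\K\otimes J)$ in $\B(\ell^2\otimes H)\vt M$ is then a non-amenable factor. Its unit $z$ commutes with $\pi_w(\K\otimes A)$, and $\pi=\pi_w(\cdot)z$ maps $\K\otimes A$ onto a weakly dense subalgebra of $\widetilde N$. Note that $\pi(f)=\pi_w(f)\neq0$. Since $C$ is hereditary, the weak closure of $\pi(C)$ is a nonzero corner of $\widetilde N$, and so a non-amenable factor. The projections $e_1(w)$ and $e_2(w)$ lie in the weak closure of $\pi(B)$. Thus \eqref{eq:irrational} contradicts Proposition~\ref{prop:rational}.

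\ref{it:nocartan} Let $C$ be a nonzero hereditary subalgebra of $\K\otimes A$. By \ref{it:prime}, the algebra $\K\otimes A$ is prime and $\K\otimes J\neq0$. So $C\cap(\K\otimes J)$ is a nonzero ideal of $C$. A Cartan subalgebra of $C$ would intersect this ideal nontrivially by Lemma~\ref{lem:detect}. It would also be regular and nuclear, which contradicts \ref{it:regular}.
\end{proof}

\section{Corollaries and Applications}
\label{sec:applications}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The implication (i)$\implies$(ii) holds because $A$ is a corner of $\K\otimes A$. If (iii) fails, then one of the factors has dimension at least three, so (ii) fails by Theorem~\ref{thm:main}\ref{it:nocartan}. Finally, $\C^2*\C^2$ is the \cs-algebra of the infinite dihedral group. It equals $C(\T)\rtimes\Z/2\Z$ for the action by complex conjugation. This action is topologically free, so $C(\T)$ is a Cartan subalgebra.
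\end{proof}

Since $\cs(\Gamma_1*\Gamma_2)=\cs(\Gamma_1)*\cs(\Gamma_2)$, we obtain the following.

\begin{cor}\label{cor:groups}
Let $\Gamma_1$ and $\Gamma_2$ be nontrivial discrete groups. Then $\cs(\Gamma_1*\Gamma_2)$ has a Cartan subalgebra if and only if $\Gamma_1\cong\Gamma_2\cong\Z/2\Z$.
\end{cor}

In the exceptional case, the Cartan subalgebra above is the one that \cite{DGNRW,DWZ} attach to the infinite cyclic subgroup of index two.

\begin{example}[Non-unital free products]
Let $B_1$ and $B_2$ be nonzero \cs-algebras, not both $\C$. Their free product without amalgamation of units is an ideal of $B_1^+*B_2^+$, where $B_i^+$ is obtained by adjoining a new unit. So none of its nonzero ideals has a Cartan subalgebra. In particular, if $\dim B\geq2$, then Cuntz's algebra $qB$ from \cite{Cun} has no Cartan subalgebra.
\end{example}

\begin{example}[Brown's algebras]
For $n\geq2$, the universal \cs-algebra generated by the entries of a unitary $n\times n$ matrix is isomorphic to a corner of $M_n(\C)*C(\T)$ \cite{Bro}. Hence it has no Cartan subalgebra.
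\end{example}

For Theorem~\ref{thmB} we need one more observation.

\begin{lemma}\label{lem:findim}
Let $B$ be a nonzero finite-dimensional regular subalgebra of a unital prime \cs-algebra $C$. Then $1\in B$, and $B\cap I=0$ for every proper ideal $I$ of $C$.
\end{lemma}

\begin{proof}
Let $I$ be any ideal of $C$, and let $y$ be the unit of $B\cap I$. If $n$ normalizes $B$, then $nyn^*\in B\cap I$, so $ny=yny$. The same holds for $n^*$, so $y$ is central in $C$. By primeness, $y$ is $0$ or $1$. Taking $I=C$ gives the first assertion, and taking $I$ proper gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $B$ be a regular nuclear subalgebra of $A=A_1*A_2$. Consider the pairs $I=(I_1,I_2)$ of ideals $I_i\subset A_i$ of finite codimension with $\dim A_1/I_1\geq3$ and $\dim A_2/I_2\geq2$. By residual finite-dimensionality, these form a nonempty family, and it is closed under intersection. Let
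\[
q_I\colon A\to A_I=(A_1/I_1)*(A_2/I_2)
\]
be the quotient map. Then $q_I(B)$ is regular and nuclear. By Theorem~\ref{thm:main}\ref{it:regular}, it embeds in $(A_1/I_1)\otimes(A_2/I_2)$, so it is finite-dimensional.

Suppose that $I'_i\subset I_i$ for $i=1,2$. Since $A_{I'}$ is prime, Lemma~\ref{lem:findim} shows that $A_{I'}\to A_I$ is injective on $q_{I'}(B)$. Hence $B\cap\ker q_I$ does not depend on $I$. By a theorem of Exel and Loring \cite[Theorem~3.2]{EL}, $A$ is residually finite-dimensional. Each of its finite-dimensional representations factors through some $q_I$, so $\bigcap_I\ker q_I=0$. Thus every $q_I$ is injective on $B$, and $B$ is finite-dimensional.

Full \cs-algebras of free groups are residually finite-dimensional \cite{Choi}, so the above applies to $\cs(\F_n)=\cs(\F_{n-1})*C(\T)$. If $B\neq0$, then by Lemma~\ref{lem:findim} it contains $1$ and the trivial character is injective on it. So $B=\C1$.
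\end{proof}

In particular, $\cs(\F_n)$ is not a full or reduced crossed product, twisted or not, of a unital nuclear \cs-algebra other than $\C$ by a discrete group. For groupoids we get the following, with no assumption of effectiveness.

\begin{cor}\label{cor:groupoid}
Let $A=A_1*A_2$ be as in Theorem~\ref{thmB}, and let $\E$ be a twist over an \'etale groupoid $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:anycompletion} If there is a surjective $*$-homomorphism $\cs(G;\E)\to A$ that is injective on $C_0(\go)$, then $\go$ is a single finite orbit. If $A=\cs(\F_n)$, then $G$ is a group.
\item\label{it:reduced} The algebra $A$ is not isomorphic to $\cs_r(G;\E)$.
\end{enumerate}
\end{cor}

\begin{proof}
\ref{it:anycompletion} The functions supported over bisections normalize $C_0(\go)$ and span $C_c(G;\E)$. So the image of $C_0(\go)$ is a regular abelian subalgebra of $A$. By Theorem~\ref{thmB}, $\go$ is finite, and it is a point if $A=\cs(\F_n)$. The characteristic function of an orbit gives a nonzero central projection of the prime algebra $A$, so there is only one orbit.

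\ref{it:reduced} Suppose that $A\cong\cs_r(G;\E)$. By \ref{it:anycompletion}, $A$ is a matrix algebra over a reduced twisted group algebra $\cs_r(\Gamma,\omega)$, where $\Gamma$ is an isotropy group of $G$. As $A$ has a nonzero finite-dimensional representation, some finite-dimensional $\omega$-representation $\phi$ of $\Gamma$ is weakly contained in the regular one, $\lambda_\omega$. The trivial representation is contained in $\phi\otimes\overline\phi$, and so weakly contained in $\lambda_\omega\otimes\overline\phi$. By Fell absorption, the latter is a multiple of the untwisted regular representation. Hence $\Gamma$ is amenable, and $A$ is nuclear \cite{PR}. Taking $B=A$ in Theorem~\ref{thm:main}\ref{it:regular} now gives $J=0$, contrary to Theorem~\ref{thm:main}\ref{it:prime}.
\end{proof}

Thus, for Hausdorff \'etale groupoids, $\cs(\F_2)$ is a separable example of the kind asked for in \cite[\S6, Question~(5)]{BGP}.

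Finally, we ask how a free product can sit inside an algebra that does have a Cartan subalgebra.

\begin{cor}\label{cor:hereditary}
Let $A$ be as in Theorem~\ref{thm:main} and assume that it is separable. Let $E$ be a separable \cs-algebra with a Cartan subalgebra. Then no nonzero ideal of $E$ is Morita equivalent to an ideal of $A$. In particular, $A$ is not isomorphic to a hereditary subalgebra of $E$.
\end{cor}

\begin{proof}
Write $E=\cs_r(G;\E)$ with $G$ effective, and suppose that a nonzero ideal $I$ of $E$ is Morita equivalent to an ideal of $A$. By Lemma~\ref{lem:detect}, $I\cap C_0(\go)=C_0(U)$ for a nonempty open invariant set $U$. The ideal $I_0\subset I$ generated by $C_0(U)$ is the reduced algebra of the restricted twist over $G|_U$, so it has a Cartan subalgebra. It is again Morita equivalent to an ideal of $A$, and hence stably isomorphic to one \cite{BGR}. So $I_0$ is isomorphic to a hereditary subalgebra of $\K\otimes A$, which contradicts Theorem~\ref{thm:main}\ref{it:nocartan}.
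\end{proof}

The corresponding statements for subalgebras and quotients are false. The next example is a variant of the construction in \cite{Wil}. It also shows why no argument that looks only at a quotient, such as $\cs_r(\F_2)$, could prove Theorem~\ref{thmA}.

\begin{example}\label{ex:retract}
Let $(\Lambda_k)$ be a decreasing sequence of finite-index normal subgroups of $\F_2$ such that every finite-index subgroup contains some $\Lambda_k$. Let $\rho_k$ be the permutation representation on $X_k=\F_2/\Lambda_k$, and put $\rho=\bigoplus_k\rho_k$. Lubotzky and Shalom \cite{LS} proved that the representations of $\F_2$ with finite image are dense in its unitary dual. Hence $\norm{\rho_k(x)}\to\norm x$ for every $x\in\cs(\F_2)$. Let
\[
E=\rho\bigl(\cs(\F_2)\bigr)+\bigoplus_k\B\bigl(\ell^2(X_k)\bigr)
\quad\text{and}\quad
D=\C1+c_0\Bigl(\bigsqcup_kX_k\Bigr).
\]
A nontrivial group element has no fixed points in $X_k$ for large $k$. So taking the diagonal of a matrix defines a faithful conditional expectation $E\to D$. Any element of $E$ commuting with $D$ is diagonal, and hence lies in $D$. The group elements and the matrix units normalize $D$. Thus $D$ is a Cartan subalgebra of $E$, while $\cs(\F_2)$ is both a subalgebra and a quotient of $E$.
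\end{example}

\section{Open questions}
\label{sec:Qs}

Our proof needs a faithful family of representations in which a fixed nonzero ideal acts by compact operators. We do not know how to produce such a family for a general group.

\begin{question}
If $\Gamma$ is a discrete group and $\cs(\Gamma)$ has a Cartan subalgebra, must $\Gamma$ be amenable? What happens for $\F_2\times\F_2$ and for $\operatorname{SL}_3(\Z)$?
\end{question}

\begin{question}
Does Theorem~\ref{thmB} hold without residual finite-dimensionality? For instance, does $\mathcal{O}_2*\mathcal{O}_2$ contain an infinite-dimensional regular abelian subalgebra?
\end{question}

\begin{question}
Tensoring with $\mathcal{O}_2$ destroys the traces on which Proposition~\ref{prop:rational} depends. Does $\cs(\F_2)\otimes\mathcal{O}_2$ have a Cartan subalgebra?
\end{question}

\end{document}
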